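\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\elp}{{{\cal A}_{q,p}(\widehat{sl}(N)_{c})}}
\newcommand{\Rh}{\widehat R}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\car}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{center}
{\Large \textbf{Factorization of the universal ${\cal W}_{q,p}$ generators}}

\vspace{6mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the exchange relations of Avan, Frappat, Rossi
and Sorba for the higher spin twisted traces in the elliptic algebra
$\elp$. It rests on a numerical identity which shows that the trace of
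order $s$ is a scalar multiple of a product of $s$ traces of order one.
\end{abstract}

\section{Introduction}

Avan, Frappat, Rossi and Sorba gave two constructions of $q$-deformed
${\cal W}_N$ algebras inside the elliptic algebra $\elp$
\cite{FIJKMY,JKOS}. In \cite{AFRS3} the generators are shifted products
of one operator $t(z)$. In \cite{AFRS} they are traces $w_s(z)$ over $s$
auxiliary spaces, in which operator matrices ${\cal L}(z_i)$ alternate
with $R$-matrices, twisted by a permutation $P$ of the spaces and of
their spectral parameters. The main result, Theorem 6 of \cite{AFRS},
says that on the surface $(-p^{1/2})^n=q^{-c-N}$ the operator $w_s(z)$
commutes with the Lax matrix $L(w)$ up to an explicit scalar function.

The original proof carries $L(w)$ through the trace. It first derives a
matrix exchange relation between ${\cal L}$ and $L$, which leaves $2s$
additional $R$-matrices among the operator factors. These are sorted by
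$s(s-1)/2$ applications of a crossed Yang--Baxter equation and then
cancelled. The computation is written out for $s=2,3$ and outlined in
general. The same argument is invoked for double Yangians in \cite{AAFR}.
It was later pointed out that $P$ is not well defined in representations
\cite{AD,AFR19}. For this reason different generators were introduced in
\cite{AFR19}, whose treatment relies on fusion relations for
antisymmetrizers.

We show here that no operator computation is needed beyond $s=1$. The
rules by which $P$ is handled in \cite{AFRS} force
$w_s(z)=\lambda\,t(z_1)\cdots t(z_s)$ for a scalar $\lambda$, and for
such a product the theorem is evident. Only those rules are assumed, so
the proof does not depend on how $P$ is realized. As in \cite{AFRS}, the
relations of $\elp$ are read as analytic relations between generating
functions, and $L(z)$ is invertible.

In a first step (Section 3) we treat $t(z)$ by dividing one $RLL$
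relation by another. This is a shortened form of a known argument, which
goes back to \cite{RSTS}; compare Section 5.1 of \cite{AFR17}. In a
second step (Section 4) we prove the factorization, by evaluating the
commutation rule of $P$ at a point where one $R$-matrix is the flip. This
use of $R(1)$ is borrowed from the solution of the quantum inverse
scattering problem \cite{MT}. The closest earlier statement is
Proposition 3 of Avan and Doikou \cite{AD}, where crossing symmetry
factorizes one particular fused trace for reflection algebras. What we
add, and have not seen elsewhere, is that every twist obeying the rules
of \cite{AFRS} gives a factorized trace.

\section{The elliptic algebra $\elp$}

This section fixes the notation and lists the standard facts used below.

\subsection{The elliptic $R$-matrix}

Put $x=e^{i\pi\xi}$, $q=e^{i\pi\zeta}$, $p=e^{2i\pi\tau}$ and
$\rho=-p^{1/2}$, with $|q|,|p|<1$. As usual, multiplicative shifts of
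spectral parameters, and relations between such shifts, stand for
additive ones in $\xi$. We write
$\Theta_p(u)=(u;p)_\infty(p/u;p)_\infty(p;p)_\infty$ and
$\{u\}=(u;p,q^{2N})_\infty$. The odd theta function
$\vartheta(\xi)=\vartheta\car{1/2}{1/2}(\xi,\tau)$ is a constant multiple
of $x^{-1}\Theta_p(x^2)$. Let $g_{jk}=e^{2i\pi j/N}\delta_{jk}$ and
$h_{jk}=\delta_{j+1,k}$, with indices modulo $N$, and set
$a=g^{1/2}hg^{1/2}$ and
$I_\alpha=g^{1/2}g^{\alpha_2}h^{\alpha_1}g^{-1/2}$. Belavin's matrix
\cite{Bela} is the entire function of $\xi$
\begin{equation}
r(x)=\frac1N\sum_{\alpha\in\ZZ_N^2}
\frac{\vartheta\car{1/2+\alpha_1/N}{1/2+\alpha_2/N}(\xi+\zeta/N,\tau)}
{\vartheta\car{1/2+\alpha_1/N}{1/2+\alpha_2/N}(\zeta/N,\tau)}\;
I_\alpha\otimes I_\alpha^{-1}\,.
\end{equation}
Its normalized forms are
\begin{equation}
R(x)=\frac{x^{2/N-2}}{\kappa(x^2)}\,
\frac{\vartheta(\zeta)}{\vartheta(\xi+\zeta)}\,r(x)\,,\qquad
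\Rh(x)=\tau_N(q^{1/2}/x)\,R(x)\,,
\end{equation}
where $\tau_N(x)=x^{2/N-2}\,\Theta_{q^{2N}}(qx^2)/\Theta_{q^{2N}}(qx^{-2})$
is $q^N$-periodic and
\begin{equation}
\frac1{\kappa(u)}=
\frac{\{q^{2N}/u\}\,\{q^2u\}\,\{p/u\}\,\{pq^{2N-2}u\}}
{\{q^{2N}u\}\,\{q^2/u\}\,\{pu\}\,\{pq^{2N-2}/u\}}\,.
\label{kappa}
\end{equation}
The following properties are known \cite{RT,AFRS3}; they are collected in
Section 2.2 of \cite{FIR}. \\
-- Regularity: $r(1)=\Pi$, the flip of $\CC^N\otimes\CC^N$. \\
-- Yang--Baxter equation:
\begin{equation}
r_{12}(x)\,r_{13}(xy)\,r_{23}(y)=r_{23}(y)\,r_{13}(xy)\,r_{12}(x)\,.
\label{ybe}
\end{equation}
-- Unitarity, with a function $U$ which is $q^N$-periodic and independent
of $p$:
\begin{equation}
\Rh_{12}(x)\,\Rh_{21}(1/x)=U(x)\equiv q^{2/N-2}\,
\frac{\Theta_{q^{2N}}(q^2x^2)\,\Theta_{q^{2N}}(q^2x^{-2})}
{\Theta_{q^{2N}}(x^2)\,\Theta_{q^{2N}}(x^{-2})}\,.
\label{unit}
\end{equation}
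-- Quasi-periodicity:
\begin{equation}
\Rh_{12}(\rho x)=a_1^{-1}\,\Rh_{21}(1/x)^{-1}\,a_1\,.
\label{quasi}
\end{equation}
-- Crossing symmetry: $R_{12}(x)^{t_2}R_{21}(q^{-N}/x)^{t_2}=1$. In the
other two normalizations it reads\footnote{The value of $\mu$ comes from
$\{u\}/\{q^{2N}u\}=(u;p)_\infty$, which gives
$\kappa(u)\,\kappa(q^{-2N}/u)=\Theta_p(1/u)\,\Theta_p(q^{2N}u)\big/
\big(\Theta_p(q^2u)\,\Theta_p(q^{2-2N}/u)\big)$. Only the zeros of $\mu$
will matter.}
\begin{align}
\big(\Rh_{12}(q^Nx)^{-1}\big)^{t_2}\,\Rh_{12}(x)^{t_2}&=1\,,
\label{cross1}\\
r_{12}(x)^{t_2}\,r_{21}(q^{-N}/x)^{t_2}&=\mu(x)\equiv
-\,\vartheta(\xi)\,\vartheta(\xi+N\zeta)/\vartheta(\zeta)^2\,.
\label{cross2}
\end{align}
In each relation the two factors commute, so a full transposition shows
that $t_2$ may be replaced by $t_1$.

\medskip

Crossing symmetry will be applied under a trace. Let $X,Y$ be numerical
matrices on the spaces $i,j$, and let $Q$ be a matrix, possibly with
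operator entries, which acts trivially on the space $j$. Writing out the
indices of the space $i$, we have
$\sum_k X_{kl}Q_{lm}Y_{mk}=Q_{lm}(X^{t_i}Y^{t_i})_{lm}$. Hence, for a
scalar $\nu$,
\begin{equation}
X^{t_i}\,Y^{t_i}=\nu\quad\Longrightarrow\quad
\Tr_i[X\,Q\,Y]=\nu\,\Tr_iQ\,.
\label{trace}
\end{equation}

\subsection{The algebra and the structure function}

A star denotes the replacement of $p$ by $p^*=pq^{-2c}$, where $|p^*|<1$;
thus $\rho^*=q^{-c}\rho$. The entries of the $N\times N$ matrix $L(z)$
generate $\elp$ and satisfy
\begin{equation}
\Rh_{01}(w/u)\,L_0(w)\,L_1(u)=L_1(u)\,L_0(w)\,\Rh^*_{01}(w/u)\,.
\label{rll}
\end{equation}
The remaining relation, which fixes the quantum determinant, will not be
needed. For $n\in\ZZ$, the surface $\Sigma_{N,n}$ is given by
$\rho^n=q^{-c-N}$. The structure function of \cite{AFRS} is
\begin{equation}
F_N(n,x)=\prod_{k=0}^{n-1}U(\rho^kx)^{-1}\quad(n\ge0)\,,\qquad
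F_N(n,x)=\prod_{k=1}^{|n|}U(\rho^{-k}x)\quad(n<0)\,.
\label{F}
\end{equation}
Taking $x=1/(\rho y)$ in (\ref{quasi}) and using (\ref{unit}) gives the
case $n=1$ of
\begin{equation}
\Rh_{01}(\rho^ny)=F_N(n,y)\;a_1^{n}\,\Rh_{01}(y)\,a_1^{-n}\,,
\label{shift}
\end{equation}
and iteration gives all $n\in\ZZ$. The starred version holds as well.

\section{The spin one generator}

Fix $n\in\ZZ$ and put $A(z)=a^{-n}L(q^cz)$ and $B(z)=aL(\rho z)a^{-1}$.
The matrix denoted ${\cal L}^{(n)}(z)$ in \cite{AFRS}, and its trace, are
\begin{equation}
{\cal L}(z)=A(z)^t\,\big(B(z)^{-1}\big)^t\,,\qquad
t(z)=\Tr{\cal L}(z)=\Tr\big[A(z)B(z)^{-1}\big]\,.
\label{t}
\end{equation}

\begin{lemm}\label{one}
On $\Sigma_{N,n}$ one has $t(z)\,L(w)=F_N(n,w/z)\,L(w)\,t(z)$.
\end{lemm}

\noindent\textbf{Proof:} Write $y=w/z$, $L_0=L_0(w)$, $A=A(z)$ and
$B=B(z)$. Relation (\ref{rll}) at $u=q^cz$ and at $u=\rho z$ becomes
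\begin{align}
A_1\,L_0\,\Rh^*_{01}(q^{-c}y)&=F_N(n,y)\,\Rh_{01}(q^Ny)\,L_0\,A_1\,,
\label{A}\\
B_1\,L_0\,\Rh^*_{01}(q^{-c}y)&=\Rh_{01}(y)\,L_0\,B_1\,.
\label{B}
\end{align}
For (\ref{A}) we applied (\ref{shift}) to the argument
$q^{-c}y=\rho^nq^Ny$. For (\ref{B}) we applied it with exponent $-1$ to
both $\Rh$ and $\Rh^*$, at the argument $y/\rho=q^{-c}y/\rho^*$; the two
factors $U(y/\rho)$ cancel. Now multiply (\ref{A}) on the right by the
inverse of (\ref{B}). The starred matrix drops out, and we are left with
\begin{equation}
\Rh_{01}(q^Ny)^{-1}\,A_1B_1^{-1}\,\Rh_{01}(y)\,L_0
=F_N(n,y)\,L_0\,A_1B_1^{-1}\,.
\end{equation}
By (\ref{cross1}) and (\ref{trace}), the trace of this equation over the
space 1 is the assertion. \finproof

\section{The higher spin generators}

\subsection{The twisted trace}

For $1\le s\le N-1$ and $z_i=zq^{i-(s+1)/2}$, the generators of
\cite{AFRS} are
\begin{equation}
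w_s(z)=\Tr\Big[P\,\prod_{i=1}^{s}\Big({\cal L}_i(z_i)\prod_{j>i}
\Rh^*_{ij}(q^{-N}z_i/z_j)^{t_it_j}\Big)\Big]\,,\qquad
P=\prod_{i}\prod_{j>i}P_{ij}\,.
\label{w}
\end{equation}
Indices increase from left to right, and $P_{ij}$ exchanges the spaces
$i$ and $j$ together with their spectral parameters. Let us restate this
definition in terms of ordinary matrices. We add a space $0$ with a free
parameter $z_0$, and set
\begin{equation}
\sR_{ij}=r^*_{ij}(z_i/z_j)^{t_it_j}\,,\qquad
\sS_{ij}=r^*_{ij}(q^{-N}z_i/z_j)^{t_it_j}\,.
\end{equation}

Three rules govern the twisted trace in \cite{AFRS}; see eqs.\ (4.7),
(4.11) and (4.12) there. The expression $\Tr[PZ]$ is linear in the
entries of $Z$. One has $PX_1\cdots X_s=X_s\cdots X_1P$ for
$X_i=(\Rh^*_{0i}(z_0/z_i)^{-1})^{t_i}$. Finally, numerical factors may be
moved cyclically in the traced spaces.

By the first rule, $\Tr[PZ]$ is the ordinary trace $\Tr[KZ]$ for some
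numerical matrix $K$ on the spaces $1,\dots,s$. The other two give
$\Tr[PX_1\cdots X_sZ]=\Tr[PZX_s\cdots X_1]$ for every numerical $Z$ on
these spaces, that is, $KX_1\cdots X_s=X_s\cdots X_1K$. By unitarity
$X_i^{t_0}$ is proportional to $\sR_{i0}$, so transposing the space $0$
yields
\begin{equation}
K\;\sR_{s0}\cdots\sR_{10}=\sR_{10}\cdots\sR_{s0}\;K\,.
\label{rule}
\end{equation}
This holds for every $z_0$, because $r^*$ has no poles. We call
\emph{admissible} any matrix $K$, independent of $z_0$, which satisfies
(\ref{rule}). After absorbing in $K$ the scalar normalizations of the
$R$-matrices, we have
\begin{equation}
w_s(z)=\Tr\Big[K\,\prod_{i=1}^{s}\Big({\cal L}_i(z_i)
\prod_{j>i}\sS_{ij}\Big)\Big]\,,\qquad K\ \mbox{admissible}.
\label{wK}
\end{equation}
Nothing else about $P$ will be used.

For (\ref{w}) to be defined, the denominators of its $R$-matrices must
not vanish. This implies
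\begin{equation}
\mu^*(z_j/z_i)\ne0\qquad(1\le i<j\le s)\,.
\label{gen}
\end{equation}
Indeed, if $\mu^*(q^d)=0$ with $d=j-i$, then $q^{2d}$ or $q^{2N+2d}$ is a
positive power of $p^*$. The first or the third denominator of
(\ref{kappa}), with nome $p^*$, then vanishes at $u=(q^{-N}z_i/z_j)^2$.

\subsection{Removing one auxiliary space}

\begin{lemm}\label{peel}
Assume (\ref{gen}), and let $K$ be admissible on the spaces $1,\dots,s$.
There is an admissible matrix $K'$ on the spaces $2,\dots,s$ (a scalar if
$s=1$) such that, for every $N\times N$ matrix $Q$,
\begin{equation}
\Tr_1\big[K\,Q_1\,\sS_{12}\cdots\sS_{1s}\big]=(\Tr Q)\,K'\,.
\label{key}
\end{equation}
\end{lemm}

\noindent\textbf{Proof:} Call $\Phi(Q)$ the left-hand side, and put
$M_i=\sR_{2i}\cdots\sR_{si}$ for $i=0,1$. By (\ref{cross2}) and
(\ref{gen}), $M_1^{t_1}=\sR_{s1}^{t_1}\cdots\sR_{21}^{t_1}$ is
invertible. Thus $M_1$ can be cancelled on the left of a matrix $D$
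acting trivially on the space 1: from $M_1D=0$ we get $M_1^{t_1}D=0$,
hence $D=0$.

Set $z_0=z_1$ in (\ref{rule}), so that $\sR_{10}$ is the flip $\Pi_{10}$.
Moving the flip to the right and cancelling it gives
\begin{equation}
K_{12\dots s}\;\sR_{s0}\cdots\sR_{20}=M_1\,K_{02\dots s}\,.
\end{equation}
Multiply on the right by $Q_0\,\sS_{02}\cdots\sS_{0s}$ and trace over the
space $0$. On the left-hand side, (\ref{cross2}) and (\ref{trace}) remove
the pairs $\sR_{j0},\sS_{0j}$ for $j=s,\dots,2$. We obtain
\begin{equation}
m\,(\Tr Q)\,K=M_1\,\Phi(Q)\,,\qquad m=\prod_{j>1}\mu^*(z_j/z_1)\,.
\end{equation}
Cancelling $M_1$, we see that $\Phi$ vanishes on traceless matrices.
Therefore $\Phi(Q)=(\Tr Q)K'$ for some $K'$, and $mK=M_1K'$.

To see that $K'$ is admissible, let $z_0$ be generic again. The fully
transposed equation (\ref{ybe}) is
$\sR_{10}\sR_{j0}\sR_{j1}=\sR_{j1}\sR_{j0}\sR_{10}$, which gives the
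usual relation $\sR_{10}M_0M_1=M_1M_0\sR_{10}$. Inserting $mK=M_1K'$ in
(\ref{rule}), we find
\begin{equation}
M_1\,K'\,\sR_{s0}\cdots\sR_{20}\,\sR_{10}
=\sR_{10}\,M_0\,M_1\,K'=M_1\,M_0\,K'\,\sR_{10}\,.
\label{ind}
\end{equation}
Cancelling the invertible matrix $\sR_{10}$, and then $M_1$, leaves
(\ref{rule}) for $K'$. \finproof

\subsection{The ${\cal W}_{q,p}$ exchange relations}

We can now prove Theorem 6 of \cite{AFRS}, which is eq.\ (\ref{main})
below.

\begin{thm}\label{thm}
Let $w_s(z)$ be given by (\ref{w}). More generally, let it be given by
(\ref{wK}) for any $s\ge1$, any points $z_i$ obeying (\ref{gen}) and any
admissible $K$. Then, for some scalar $\lambda$,
\begin{equation}
w_s(z)=\lambda\;t(z_1)\,t(z_2)\cdots t(z_s)\,.
\label{fact}
\end{equation}
On the surface $\Sigma_{N,n}$, for any $n\in\ZZ$,
\begin{equation}
w_s(z)\,L(w)=\prod_{i=1}^sF_N\Big(n,\frac{w}{z_i}\Big)\;L(w)\,w_s(z)\,.
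\label{main}
\end{equation}
\end{thm}

\noindent\textbf{Proof:} Being linear in $Q$, eq.\ (\ref{key}) holds for
$Q={\cal L}(z_1)$. The factors with $i\ge2$ in (\ref{wK}) act trivially
on the space 1. Tracing over that space therefore gives $t(z_1)$ times an
expression of the form (\ref{wK}) on the spaces $2,\dots,s$, with $K'$ in
place of $K$. Induction proves (\ref{fact}), and Lemma \ref{one}, applied
to each factor, proves (\ref{main}). \finproof

\medskip

Theorem 7 of \cite{AFRS} is obtained in the same way.

\begin{coro}
On $\Sigma_{N,n}$, with ${\cal Y}_N(n,x)=F_N(n,q^cx)/F_N(n,\rho x)$, the
operators (\ref{w}) satisfy
\begin{equation}
w_i(z)\,w_j(w)=\prod_{u=-\frac{i-1}2}^{\frac{i-1}2}\;
\prod_{v=-\frac{j-1}2}^{\frac{j-1}2}
{\cal Y}_N\Big(n,q^{v-u}\frac wz\Big)\;w_j(w)\,w_i(z)\,.
\end{equation}
\end{coro}

\noindent\textbf{Proof:} The operator $t(w)$ is bilinear in the entries
of $L(q^cw)$ and $L(\rho w)^{-1}$. Hence Lemma \ref{one} gives
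$t(z)t(w)={\cal Y}_N(n,w/z)\,t(w)t(z)$, and (\ref{fact}) gives the rest.
\finproof

\medskip

Since $q^c=q^{-N}\rho^{-n}$, eq.\ (\ref{F}) shows that ${\cal Y}_N(n,x)$
is the product of the ratios $U(\rho^kx)/U(\rho^{-k}x)$ over
$1\le k\le n$ if $n\ge0$, and over $0\le k<|n|$ if $n<0$. Substituting
$U(x)=q^{2/N}\Theta_{q^{2N}}(q^2x^2)\Theta_{q^{2N}}(q^{-2}x^2)/
\Theta_{q^{2N}}(x^2)^2$ gives the expression printed in \cite{AFRS}.

\medskip

\noindent\textbf{Remarks:} \\
1) The scalar $\lambda$ can be non-zero. The computation (\ref{ind}),
read backwards, shows by induction that $K=\prod_i\prod_{j>i}\sR_{ji}$ is
admissible. For this choice $mK=M_1K'$ gives
$\lambda=\prod_{i<j}\mu^*(z_j/z_i)\ne0$. The same relation shows that
every admissible matrix is a multiple of this one.

\medskip

\noindent
2) The most literal readings of (\ref{w}) fall under Theorem \ref{thm}
with $\lambda=0$ when $s\ge2$. If $P$ permutes the parameters in
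\emph{every} numerical factor, and not only in the $X_i$, then cyclicity
gives $\Tr[Pz_1Z]=\Tr[z_sPZ]=\Tr[Pz_sZ]$ for all $Z$. As $z_1\ne z_s$,
this means $K=0$. It agrees with the realization of $P_{ij}$ by
$\delta(z_i/z_j)\Pi_{ij}$ in \cite{AD}. Independently, the numerator
$\{q^2u\}$ of (\ref{kappa}) vanishes at $u=q^{-2N-2}$, so the factors
$\Rh^*(q^{-N-1})$ in (\ref{w}) are zero for generic $p^*$. We kept only
the rule (\ref{rule}), and allowed any normalization, so that the proof
relies on neither degeneracy.

\medskip

\noindent
3) By (\ref{fact}), the twisted traces are multiples of shifted products
of the kind used in \cite{AFRS3}. This explains why the two constructions
have the same structure functions. The antisymmetrized generators of
\cite{AFR19} are defined by a different formula, and we make no claim
that they factorize.

\end{document}
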